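\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\aa{\mathfrak{a}}
\def\slin{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sym{\mathfrak{sp}}
\def\p{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}
\def\ip#1{\langle #1\rangle}

\title{Nice bases of the simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nice bases of the complex simple Lie algebras, and of their compact real forms, are classified.
\end{abstract}

\maketitle

\noindent{\bf MSC2020 Subject Classification:} 17B20, 17B25, 17B70, 53C30.

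\section{Introduction}

A basis of a Lie algebra is \emph{nice} if, for every basis vector $x$, the matrix of $\ad x$ has at most one nonzero entry in each row and in each column. Nikolayevsky \cite{Nik} introduced these bases to study Einstein solvmanifolds. Lauret and Will \cite{LW} proved that, on a nilpotent Lie algebra, they are the bases in which every diagonal metric has diagonal Ricci tensor. Krishnan \cite{Kr} proved the same for compact semisimple Lie algebras and bases orthonormal for a bi-invariant metric. The basic problem is to decide which Lie algebras have a nice basis, and how many.

Der\'e and Gantois have recently studied this problem. They show that $\slin_2(\mathbb R)$ has two nice bases up to equivalence and that $\so_3(\mathbb R)$ has one \cite[Proposition~4.2]{DG}. We know of no classification for a simple algebra of larger dimension. Examples come from group gradings with one-dimensional components, and the fine group gradings on the complex simple Lie algebras are known (see \cite{EK,DE}). Likewise, the Lie algebras spanned by Pauli matrices are understood \cite{Cuy,ACEB}. In these works a grading group is given in advance. A nice basis is only a grading by a set, in the sense of Patera and Zassenhaus \cite{PZ}, and Elduque \cite{Eld} showed that a set grading on a simple Lie algebra need not come from a group.

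We solve the problem for all complex simple Lie algebras and all compact ones. Every nice basis turns out to come from a fine abelian group grading. Such bases exist exactly for $\slin_n$, $\so_n$ and $\sym_{2^r}$, and we list them all. The compact simple Lie algebras with a nice basis are $\so(n)$, $\mathfrak{su}(2^r)$ and $\sym(2^r)$.

Our use of symmetries parallels the work of Aranda, Draper and Guido \cite{ADG} on the Weyl groups of fine gradings on $\mathfrak e_6$. They extend automorphisms from graded subalgebras to produce symmetries of a grading, and they exclude other symmetries by the dimensions of fixed subalgebras. We use such dimensions in type $E_7$, and we produce symmetries without having a group at the start. The symmetries are taken from a torus attached to each basis vector. These tori, and their root systems, are modelled on those attached to group gradings by Han and Vogan \cite{HV} and by Elduque \cite{EldRoot}.

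Section~2 contains the definitions and shows that a nice basis is adapted to a compact form. Section~3 gives the examples. Section~4 describes the action of one basis vector and constructs the symmetries. The classification is carried out in Section~5 and collected in Theorem~\ref{main} and Corollary~\ref{compact}.

Our proofs use simplicity, and they leave the following open.

\textbf{Question:} If a semisimple Lie algebra has a nice basis, does each of its simple ideals have one?

\section{Basics on nice bases and their Weyl groups}

Throughout, $L$ is a complex simple Lie algebra with Killing form $\kappa$. We write $u\parallel v$ when $u$ and $v$ are nonzero and proportional.

\begin{defi}
A basis $\B$ of $L$ is \emph{nice} if the bracket of two of its vectors is a multiple of one of them and, for $x,z\in\B$, at most one $y\in\B$ satisfies $[x,y]\parallel z$. The nonzero multiples of vectors of $\B$ are called \emph{basic}. Two nice bases are \emph{equivalent} if an automorphism of $L$ maps the basic vectors of one onto those of the other.
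\end{defi}

\begin{defi}
Let $\Aut(\B)$ be the group of automorphisms of $L$ permuting the lines spanned by the vectors of $\B$, and let $\Diag(\B)$ be the subgroup preserving each line. The \emph{Weyl group} of $\B$ is $\Aut(\B)/\Diag(\B)$.
\end{defi}

If an abelian group of semisimple automorphisms has one-dimensional weight spaces, then its weight vectors give a nice basis. We say that this basis \emph{comes from a group grading}. That grading is necessarily fine.

We often use the following fact. If $L=K\oplus P$ with $[K,P]\subseteq P\ne0$, then $P+[P,P]$ is an ideal, so it equals $L$. In particular, the image of a nonzero semisimple inner derivation generates $L$.

The next proof combines the moment map property of nice bases (see \cite{Nik,FC}) with Richardson's tangent space argument.

\begin{prop}\label{form}
Let $\B$ be a nice basis. There is a compact real form of $L$, with conjugation $\tau$, such that $\B$ is orthogonal for $\ip{u,v}=\kappa(u,v^*)$, where $v^*=-\tau v$. Moreover, $v^*$ is basic whenever $v$ is.
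\end{prop}

\begin{proof}
Declare $\B$ orthonormal and give $\operatorname{Hom}(\bigwedge^2L,L)$ the induced Hermitian product. Call an element $\nu$ of this space \emph{minimal} if $\ip{X\nu,\nu}=0$ for all $X\in\slin(L)$. By \cite{KN}, the minimal vectors of an $\mathrm{SL}(L)$-orbit form at most one $\mathrm{SU}(L)$-orbit.

Let $\mu$ be the bracket, $G=\mathrm{GL}(L)$, and $D\subseteq G$ the diagonal torus. Let $W$ consist of those $\nu$ whose structure constants vanish wherever those of $\mu$ do. Since $\B$ is nice, $E\nu\perp W$ for every $\nu\in W$ and every off-diagonal matrix unit $E$. Hence a vector $\mu_0$ of least norm in the closure of $(D\cap\mathrm{SL}(L))\mu$ is minimal.

The determinant of the Killing form is $\mathrm{SL}(L)$-invariant, so $\mu_0$ is a semisimple Lie bracket. Its $G$-orbit is therefore open in the variety of Lie brackets \cite{NR}, and so contains $\mu$. The tangent space of $G\mu_0\cap W$ at $\mu_0$ lies in $\mathfrak{gl}(L)\mu_0\cap W=\operatorname{Lie}(D)\mu_0$. Thus $D\mu_0$ contains a neighbourhood of $\mu_0$ in $G\mu_0\cap W$, and it meets $D\mu$. After rescaling $\B$, we may assume that $\mu$ is minimal.

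The product $\kappa(u,v^*)$ of any compact form also makes $\mu$ minimal. Indeed, $X\mapsto\ip{X\mu,\mu}$ is then invariant under a group acting irreducibly on $L$, so it is a multiple of the trace. By the uniqueness quoted above, the two products differ by an automorphism and a scalar. This proves the first assertion.

The adjoint of $\ad v$ is $\ad v^*$. For $v\in\B$, let $S(v)$ be the set of positions of the nonzero entries of $\ad v$. These sets are nonempty and pairwise disjoint. If $u\in\B$ occurs in $v^*$ and $w\in\B$ occurs in $u^*$, then $S(w)\subseteq S(u)^t\subseteq S(v)$, so $w=v$. Thus $u^*\parallel v$ and $v^*\parallel u$.
\end{proof}

From now on $\B$ is orthonormal for this product. We have
\begin{equation}\label{adj}
\ip{[u,v],w}=\ip{v,[u^*,w]}=\ip{u,[w,v^*]},
\end{equation}
and niceness takes the following form.
\begin{itemize}
\item[(N)] If $u,v,w$ are basic and $\ip{[u,v],w}\ne0$, then any two of them determine the third up to a scalar.
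\end{itemize}

\begin{defi}
A basic vector $h$ is \emph{neutral} if $\ad h$ is diagonal in $\B$. A basic vector $x$ is \emph{cyclic} if it is not neutral and $[x,x^*]=0$. The basis is \emph{special} if it has no neutral vector.
\end{defi}

For $u$ basic, $\ad[u,u^*]$ is diagonal, so $[u,u^*]$ is zero or neutral. Hence all the vectors of a special basis are cyclic. There is at most one neutral line: by (N), a second neutral vector would centralize the image of $\ad h$, which generates $L$. If $h$ is neutral, we can take $h^*=h$, and (\ref{adj}) shows that a basic $u$ satisfies $[u,u^*]=0$ exactly when $[h,u]=0$.

\section{Models}

All the bases in this section come from group gradings, and so they are nice.

\subsection{Pauli bases}
Let $A$ be an abelian group of order $n$. The translations by $A$ and the multiplications by characters act on $\C[A]$. Their $n^2-1$ nonidentity products form the \emph{Pauli basis} of $\slin_n$ attached to $A$. They have distinct weights under conjugation by $A\times\widehat A$.

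For $A=\Z_2^r$, each of these matrices is self-adjoint or skew-adjoint for the standard symmetric form. The same holds for the alternating form given by any antisymmetric Pauli matrix. The skew-adjoint ones form the \emph{Pauli bases} of $\so_{2^r}$ and $\sym_{2^r}$.

\subsection{The standard basis of $\so_n$}
It consists of the matrices $E_{ij}-E_{ji}$ with $i<j$. They have distinct weights under conjugation by diagonal orthogonal matrices.

\subsection{Split companions}\label{companion}
Let $\B$ be a standard basis, or a Pauli basis with $A=\Z_2^r$. It is the weight basis of the elementary abelian $2$-group $R$ described above, to which we add $X\mapsto-X^t$ in the case of $\slin_{2^r}$. If the weights of three vectors of $\B$ have trivial product, then these vectors do not commute pairwise. This is clear for the standard basis. For the Pauli bases it holds because the product of two commuting skew-adjoint matrices is self-adjoint, and because $X\mapsto -X^t$ has eigenvalue product $-1$ on a commuting triple $P,P',PP'$.

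Fix $x\in\B$. The vectors of $\B$ not commuting with $x$ come in pairs, spanning planes $\C y+\C[x,y]$. Replace each pair by the two eigenvectors of $\ad x$ in its plane. We call the result the \emph{split companion} of $\B$ at $x$. By the property just noted, its vectors have distinct weights for the group generated by $\exp(\C\ad x)$ and the stabilizer of $x$ in $R$. In this basis $x$ is neutral.

\subsection{A basis of $\slin_3$}\label{sporadic}
The matrices
\[
E_{11}-E_{33},\quad E_{11}-2E_{22}+E_{33},\quad E_{12}\pm E_{23},\quad E_{21}\pm E_{32},\quad E_{13},\quad E_{31}
\]
span the components of a $\Z\times\Z_2$-grading. It is given by $\ad(E_{11}-E_{33})$ and the diagram automorphism.

\section{Description of the action of a basis vector}

Fix a cyclic vector $x$ of norm one and put $\p=\ad x$. This is a normal matrix with at most one nonzero entry in each row and column. Hence $\ker\p$ is spanned by basic vectors, and the remaining basic lines split into \emph{cycles}. A cycle $Y$ of length $m$ is spanned by orthonormal basic vectors $y_i$, $i\in\Z/m$, with
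\[
\p y_i=\lambda_Y\,y_{i+1},\qquad\lambda_Y\ne0 .
\]
Here $m\ge2$, since $[x,y]\parallel y$ would give $x\parallel[y,y^*]$. For $a$ in the group $R_m$ of $m$th roots of unity, the unit vector $y(a)=m^{-1/2}\sum_ia^{-i}y_i$ is an eigenvector of $\p$ with eigenvalue $\lambda_Ya$. The vectors $y_{-i}^*$ form a cycle $Y^*$, with $\lambda_{Y^*}=-\lambda_Y$ and eigenvectors $y(a)^*$.

\subsection{Brackets of cycles}
An \emph{antidiagonal} is a set of pairs $(i,j)\in\Z^2$ with constant sum.

\begin{lemma}\label{two}
All the cycles have the same length $m$, called the \emph{order} of $x$. If $Y,Z$ are cycles with $[Y,Z]\ne0$, then one of the following holds.
\begin{itemize}
\item[(a)] $[Y,Z]\subseteq\ker\p$. Along each antidiagonal, the brackets $[y_i,z_j]$ are all zero, or all nonzero and proportional. For each $a$, at most one $b$ has $[y(a),z(b)]\ne0$.
\item[(b)] There are a cycle $U$ and an integer $n$ with $[y_i,z_j]\in\C u_{i+j-n}$ for all $i,j$. Every antidiagonal contains a nonzero bracket. For each $a$, at most two $b$ have $[y(a),z(b)]\ne0$.
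\end{itemize}
\end{lemma}

\begin{proof}
Let $Y,Z$ have lengths $m,m'$. Expand $y_i$ and $z_j$ in eigenvectors. For a basic $g\in\ker\p$, only the pairs with $\lambda_Ya+\lambda_Zb=0$ contribute to $\ip{[y_i,z_j],g}$. So this number has the form $(-\lambda_Z/\lambda_Y)^i\psi(i+j)$, and it is nonzero on whole antidiagonals. If $[Y,Z]\subseteq\ker\p$, this gives (a). Comparing $(i,j)$ with $(i+m,j-m)$ and using (N), we get $m'\mid m$. By symmetry, $m=m'$.

Otherwise, $[Y,Z]$ is not orthogonal to some cycle $U$, of length $m''$. The number $\ip{[y_i,z_j],u_k}$ is a combination of terms $a^ib^jc^{-k}$ with $\lambda_Ya+\lambda_Zb=\lambda_Uc$. The equation $\lambda_Ys+\lambda_Zt=\lambda_U$ has at most two solutions with $|s|=|t|=1$. Therefore
\[
\ip{[y_i,z_j],u_k}=s^it^j\varphi(i+j-k)+s'^it'^j\varphi'(i+j-k),
\]
where $\varphi,\varphi'$ have period $m''$ and the second term may be absent. If both terms are present, then $\xi=s/s'$ and $\eta=t/t'$ are roots of unity. The equation shows that $1,\xi,\eta$ are distinct.

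Choose $n$ with $(\varphi(n),\varphi'(n))\ne(0,0)$, and let $\Omega$ be the set of $(i,j)$ with $\ip{[y_i,z_j],u_{i+j-n}}\ne0$. The complement of $\Omega$ is empty or is a fibre of $(i,j)\mapsto\xi^i\eta^j$. Thus $\Omega$ is periodic, has density at least $2/3$, and meets every antidiagonal. Any two sets of this kind meet. Since each $[y_i,z_j]$ is basic or zero, $U$ and the class of $n$ modulo $m''$ are unique. As $\Omega$ meets every antidiagonal, there is no component in $\ker\p$. This gives (b), because $b/a$ must equal $t/s$ or $t'/s'$.

Since $y_{i+m}=y_i$, the uniqueness of $n$ gives $m''\mid m$. Choosing $(i,j)$ and $(i+m'',j)$ both in $\Omega$, we get $m\mid m''$ from (N). Hence $m=m''$, and similarly $m'=m''$.

Finally, let $P\ne0$ be the sum of the cycles of one given length. It commutes with the other cycles, and it is stable under $\ker\p$ by (\ref{adj}). So $P$ generates $L$, and there are no other cycles.
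\end{proof}

\subsection{The torus of a cyclic vector}
For a cycle $Y$ and $k\in\Z/m$, put $w_k^Y=[y_k,y_0^*]$. By (\ref{adj}), $w_1^Y=\bar\lambda_Yx$, and $[w_k^Y,y_0]=\|w_k^Y\|^2y_k$.

\begin{lemma}\label{shift}
We have $[y(a),y(b)^*]=0$ for $a\ne b$, and
\[
H_Y(a):=[y(a),y(a)^*]=\sum_ka^{-k}w_k^Y .
\]
Each $w_k^Y$ acts on every cycle $Z$ as a scalar multiple of the shift $z_j\mapsto z_{j+k}$.
\end{lemma}

\begin{proof}
The brackets $[y_i,y_i^*]$ form an antidiagonal for the pair $Y,Y^*$. They are zero or neutral, so they lie in $\ker\p$. By Lemma~\ref{two}, $[Y,Y^*]\subseteq\ker\p$. This gives the first assertion. It also gives $[y_{k+i},y_i^*]=w_k^Y$, and hence the second.

If $g$ is basic and $[y_i,g]\parallel z_j$, then $[y_{i+k},g]\in\C z_{j+k}$. For $g\in\ker\p$ this follows by applying $\p^k$, and otherwise from Lemma~\ref{two}(b). The same holds for the cycle $Y^*$. Now
\[
[w_k^Y,z_j]=[y_k,[y_0^*,z_j]]-[y_0^*,[y_k,z_j]].
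\]
If $g=[y_0^*,z_j]\ne0$, then $[y_0,g]\parallel z_j$, so the first term lies in $\C z_{j+k}$. If $g=[y_k,z_j]\ne0$, then $[y_k^*,g]\parallel z_j$, so the second term does too. The coefficient is independent of $j$ because $w_k^Y$ commutes with $x$.
\end{proof}

Let $\aa$ be the span of all the $w_k^Y$. It contains $x$. It is abelian, because it acts diagonally on $\im\p$, which generates $L$. It is stable under $*$, hence toral. We write $L^\beta$ for its weight spaces and identify $\aa^*$ with $\aa$ by means of $\kappa$.

The vector $y(a)$ has a weight $\alpha_Y(a)$, which corresponds to $H_Y(a)$. The weights $\beta$ with $\beta(x)\ne0$ are exactly these. The vectors $y(a)$ and $y(a)^*$ generate a copy of $\slin_2$. So, for $\alpha=\alpha_Y(a)$ and any weight $\beta$:
\begin{itemize}
\item $n(\beta,\alpha)=2(\beta,\alpha)/(\alpha,\alpha)$ is an integer;
\item the reflection in $\alpha$ is induced by an automorphism of $L$;
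\item if $(\beta,\alpha)<0$, then $\ad y(a)$ is injective on $L^\beta$.
\end{itemize}
In particular, Lemma~\ref{shift} gives
\begin{equation}\label{obtuse}
(\alpha_Y(a),\alpha_Y(b))\le0\qquad(a\ne b).
\end{equation}
Nonzero vectors $w_k^Y,w_l^Z$ with $k\ne l$ act by different shifts, so they are orthogonal. Therefore
\begin{equation}\label{fourier}
(\alpha_Y(a),\alpha_Z(b))=\sum_k\ip{w_k^Y,w_k^Z}\,(b/a)^k .
\end{equation}
The coefficient for $k=1$ is nonzero. Hence, for any two cycles, $[Y,Z]\ne0$ or $[Y,Z^*]\ne0$.

\begin{lemma}\label{one}
For each $k$, the nonzero vectors $w_k^Y$ are proportional.
\end{lemma}

\begin{proof}
Suppose that $w=w_k^Y$ and $w'=w_k^Z$ are nonzero and not proportional. By (N), $w$ kills $Z$ and $w'$ kills $Y$. Also, $w$ is invertible on $Y$ and $w'$ is invertible on $Z$. These properties persist when $Z$ is replaced by $Z^*$, so we may assume that some $g=[y_i,z_j]$ is nonzero. Then $(\ad w)^mg\parallel g$, so $[w,g]\parallel[y_{i+k},z_j]$. Similarly $[w',g]\parallel[y_i,z_{j+k}]$. These two vectors are proportional by Lemma~\ref{two}, and this contradicts (N).
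\end{proof}

Thus $\dim\aa\le m$. Fix a generator $\varepsilon$ of $R_m$. The rule $w_k^Y\mapsto\varepsilon^{-k}w_k^Y$ defines an isometry $\sigma$ of $\aa$ with distinct eigenvalues, and $\sigma\alpha_Y(a)=\alpha_Y(\varepsilon a)$.

\subsection{Symmetries of a special basis}

\begin{prop}\label{typeA}
If $\B$ is special, then $\ker\p$ is the centralizer of $\aa$. The nonzero weights of $\aa$ form a root system of type $A_{m-1}$, on which $\sigma$ is a Coxeter element.
\end{prop}

\begin{proof}
Here $w_0^Y=0$, so $\dim\aa\le m-1$ and $\sum_a\alpha_Y(a)=0$. Let $2c_Y$ be the squared length of the weights of $Y$. By (\ref{obtuse}), the integers $n(\alpha_Y(a),\alpha_Y(b))$ with $b\ne a$ are nonpositive, and their sum is $-2$. They depend only on $b/a$ and are symmetric. Hence there is $\zeta_Y\in R_m\setminus\{1\}$ with
\[
(\alpha_Y(a),\alpha_Y(b))=c_Y\,(2\delta_{b,a}-\delta_{b,\zeta_Ya}-\delta_{a,\zeta_Yb}).
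\]
By (\ref{fourier}),
\begin{equation}\label{norms}
\|w_k^Y\|^2=c_Y|1-\zeta_Y^k|^2/m,\qquad|\lambda_Y|^2=c_Y|1-\zeta_Y|^2/m.
\end{equation}
Fix $\alpha=\alpha_Y(a)$ and let $\beta$ run over the weights of a cycle $Z$. Then $\sum_\beta(\alpha,\beta)=0$. Parseval's identity for (\ref{fourier}), together with Lemma~\ref{one} and (\ref{norms}), gives
\begin{equation}\label{four}
\sum_\beta n(\alpha,\beta)\,n(\beta,\alpha)=\frac1m\sum_k|1-\zeta_Y^k|^2\,|1-\zeta_Z^k|^2\ \ge\ 4 .
\end{equation}

We first prove the following claim.
\begin{itemize}
\item[($*$)] If $c_Y=c_Z$ and $[y(a),z(b)]\ne0$, then $(\alpha_Y(a),\alpha_Z(b))<0$. If this bracket lies in $\ker\p$, its weight is zero.
\end{itemize}
Each $\beta$ with $(\alpha,\beta)<0$ gives a nonzero bracket, and there is at least one such $\beta$. If there are two, we are in case (b) of Lemma~\ref{two}, and there are no further nonzero brackets. Suppose there is only one. If $n(\beta,\alpha)=-1$, the sum in (\ref{four}) would be $2$. So $\beta=-\alpha$. We are then in case (a), and again there are no further nonzero brackets. This proves ($*$).

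Next we show that all the $c_Y$ are equal. Suppose $c_Y>c_Z$. Some weights of $Y$ and $Z$ are not orthogonal, so $c_Y/c_Z\in\{2,3,4\}$.

We may assume $|\lambda_Y|\ne|\lambda_Z|$. Indeed, if equality holds, then (\ref{norms}) gives $|1-\zeta_Y|^2\le2$, so $|1+\zeta_Y|>1$. The weight $\alpha_Y(a)+\alpha_Y(\zeta_Ya)$ is a reflection of $\alpha_Y(a)$, and its value on $x$ has modulus $|\lambda_Y||1+\zeta_Y|$. We replace $Y$ by a cycle having this weight.

Choose $\alpha=\alpha_Y(a)$ and $\beta=\alpha_Z(b)$ with $(\alpha,\beta)<0$. Then $n(\beta,\alpha)=-1$ and $n(\alpha,\beta)\le-2$. The weight $\gamma=\alpha+\beta$ has the same length as $\beta$, and $\gamma(x)\ne0$. So $[y(a),z(b)]\parallel u(c)$ for a cycle $U$ with $c_U=c_Z$. By (\ref{adj}), $[u(c),z(b)^*]\ne0$, and ($*$) gives $(\gamma,\beta)>0$. This contradicts $n(\alpha,\beta)\le-2$.

Since $L=\im\p+[\im\p,\im\p]$, the space $\ker\p$ is spanned by brackets of type (a). By ($*$), it is the zero weight space. The nonzero weights therefore form a simply laced root system $\Phi$, which is irreducible because $L$ is simple.

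Let $r\le m-1$ be its rank and $N$ its Coxeter number. Then $\sigma$ has $rN/m$ orbits on $\Phi$. For a fixed root $\alpha$, exactly $2N-4$ roots $\beta$ satisfy $n(\beta,\alpha)=-1$. Each orbit contains at most two of them by Lemma~\ref{two}, and the orbit of $-\alpha$ contains none by (\ref{obtuse}). So $2N-4\le2(rN/m-1)$, that is,
\[
(r+1)(N-1)\le m(N-1)\le rN .
\]
Hence $N\le r+1$. Thus $\Phi$ has type $A_r$ and $m=r+1$.

The eigenvalues of $\sigma$ are the nontrivial $m$th roots of unity, so $\tr\sigma=-1$. We have $\sigma=\pm\pi$ with $\pi\in S_m$. If $\sigma=\pi$, then $\pi$ has no fixed vector and is an $m$-cycle. If $\sigma=-\pi$, then $\pi$ fixes two letters, so $\sigma$ negates a root. In that case $m=2$, and $\sigma=-1$ is again a Coxeter element.
\end{proof}

A special basis has \emph{exponent two} if all its vectors have order two. By (N), this means that $x^*\parallel x$ for all $x\in\B$.

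\begin{prop}\label{group}
Let $\B$ be special.
\begin{itemize}
\item[(i)] If $x\in\B$ has order $m$, then its centralizer is a Levi subalgebra with centre $\aa$. It is obtained by deleting $m-1$ simple roots, each with coefficient $1$ in the highest root.
\item[(ii)] There is an inner automorphism $q_x\in\Diag(\B)$ of order $m$ whose fixed subalgebra is the centralizer of $x$.
\item[(iii)] The vectors of $\B$ have distinct and nontrivial weights for the finite abelian group $Q$ generated by the $q_x$. So $\B$ comes from a group grading.
\item[(iv)] If $\B$ has exponent two, its Weyl group is transitive on the basic lines.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take a Cartan subalgebra containing $\aa$, with positive roots compatible with those of $\Phi$. Each simple root of $L$ restricts to zero or to a positive root of $\Phi$. At least $m-1$ restrictions are nonzero, since they span $\aa^*$. The highest root of $L$ restricts to a root of height at most $m-1$. So exactly $m-1$ restrictions are nonzero, and the corresponding coefficients are $1$. The centre of the centralizer of $\aa$ then has dimension $m-1$, and it equals $\aa$.

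(ii) Write $\Phi=\{e_i-e_j\}$, with $\sigma e_i=e_{i+1}$ and indices modulo $m$. Let $q_x\in\exp(\ad\aa)$ act on $L^{e_i-e_j}$ by $\varepsilon^{i-j}$. It is the identity on $\ker\p$, and a scalar different from $1$ on each cycle.

(iii) Let $\chi_y$ be the weight of a basic vector $y$. By (ii), $\chi_y(q_z)=1$ exactly when $[y,z]=0$. Hence $\chi_y\ne1$.

Suppose $\chi_x=\chi_{x'}$ with $x\ne x'$ in $\B$. Then $x$ and $x'$ commute with the same basic vectors, so they have the same centralizer. By (i), $x'\in\aa$, so $x'\parallel w_k^Y$ for some $Y$ and some $k\ne0,1$. A nonzero $w_l^Z$ has weight $\chi_x^l$, so $\chi_x^{k-1}=1$. But $\dim\aa=m-1$, so some $w_{k-1}^Z$ is nonzero. This basic vector has trivial weight, a contradiction.

(iv) For $y\in\B$, the eigenvalues of $\ad y$ are $0,\pm\lambda$. The automorphism $\exp(\pi\sqrt{-1}\ad y/2\lambda)$ fixes the centralizer of $y$ and interchanges the two lines of each cycle. So it belongs to $\Aut(\B)$. If $y\parallel[x,x']$, it maps $\C x$ to $\C x'$. The graph joining noncommuting vectors of $\B$ is connected, because each of its components spans an ideal.
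\end{proof}

\section{Classifying the nice bases}

\subsection{Special bases of the classical algebras}

\begin{prop}\label{classical}
Up to equivalence, the special bases are the following.
\begin{itemize}
\item For $\slin_n$: the Pauli bases, one for each abelian group $A$ of order $n$.
\item For $\sym_{2n}$, $n\ge2$: the Pauli basis if $n$ is a power of $2$, and none otherwise.
\item For $\so_n$, $n\ge7$: the standard basis, and also the Pauli basis if $n=2^r\ge16$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q$ be as in Proposition~\ref{group}(iii). It consists of inner automorphisms, it fixes no nonzero vector, and its weight spaces are the basic lines.

For $\slin_n$, the preimage of $Q$ in $\mathrm{GL}_n$ has scalar commutant, so it is irreducible. An irreducible abelian subgroup of $\mathrm{PGL}_n$ is conjugate to a Pauli group $A\times\widehat A$ (see \cite[Chapter~2]{EK}). This group is its own centralizer. So it is the group of all inner automorphisms in $\Diag(\B)$, and $\B$ determines $A$.

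In the other cases, let $V$ be the natural module and $\widetilde Q$ the preimage of $Q$ in $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$. Let $Z$ be the centre of $\widetilde Q$. All commutators in $\widetilde Q$ are $\pm1$. So $T=\widetilde Q/Z$ is elementary abelian of order $d^2$, with $d$ a power of $2$. Each character $\chi$ of $Z$ occurring in $V$ determines one irreducible $\widetilde Q$-module, of dimension $d$.

We have $\chi=\chi^{-1}$. Otherwise the map acting by $\pm1$ on $V_{\chi^{\pm1}}$ and by zero elsewhere would be a fixed vector of $L$. Each multiplicity space now carries a nondegenerate symmetric or alternating form, whose Lie algebra is fixed by $Q$. So it is one-dimensional. Thus $V=V_1\perp\dots\perp V_s$, with each $V_i$ irreducible of dimension $d$.

Representatives of $T$ give a basis of $\operatorname{End}(V_i)$. Those with square $-1$ on $V_i$ span $L\cap\operatorname{End}(V_i)$. Let $N_i\subseteq T\setminus\{1\}$ be the set of their classes. Since weights have multiplicity one, the $N_i$ are disjoint.

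Suppose $s\ge2$ and $d\ge2$. In the symplectic case $|N_i|=d(d+1)/2$, which is too large. In the orthogonal case with $d=2$, we get $s\le3$ and $n\le6$. In the orthogonal case with $d\ge4$, the algebra $\so(V_1)$ is not abelian, so $N_1$ contains a triple $t,t',tt'$. But $g\mapsto(g^2|_{V_1})(g^2|_{V_2})$ is a character of $T$ equal to $-1$ on $N_1$. This is impossible.

If $d=1$, the form is symmetric and $\B$ is the standard basis. If $s=1$, then $\widetilde Q$ is an extraspecial $2$-group, whose type is determined by $|N_1|=\dim L$. It has a unique faithful irreducible module, so $\B$ is the Pauli basis.

In $\so_n$, a vector of the standard basis fails to commute with $2(n-2)$ basis vectors. For the Pauli basis this number is $n(n-2)/4$. So the two bases are inequivalent for $n\ge16$. For $n=8$, triality takes the standard basis to a special basis of invertible matrices, which must be the Pauli basis.
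\end{proof}

\subsection{Special bases of the exceptional algebras}

\begin{prop}\label{exceptional}
An exceptional simple Lie algebra has no special basis.
\end{prop}

\begin{proof}
In types $G_2$, $F_4$ and $E_8$, the highest root has no coefficient equal to $1$. So Proposition~\ref{group}(i) applies.

In type $E_6$, Proposition~\ref{group}(iii) would give a fine group grading with $78$ one-dimensional components. Each of the fourteen fine gradings on $\mathfrak e_6$ has a component of dimension at least two; see \cite{DV} and the table in \cite[Section~4]{ADG}.

In type $E_7$, every $x\in\B$ has order two, and its centralizer is $\mathfrak e_6\oplus\C$, of dimension $79$. So $\tr q_x=79-54=25$. The sign $\chi_z(q_y)$ is symmetric in $y$ and $z$. This has two consequences. First,
\[
\sum_{y\in\B}\tr(q_xq_y)=\sum_{z\in\B}\chi_z(q_x)\,\tr q_z=625 .
\]
Second, $q_xq_y=q_{[x,y]}$ for the $54$ vectors $y$ not commuting with $x$. An involution of $\mathfrak e_7$ fixes a subalgebra of dimension at least $63$, so its trace is at least $-7$. The sum above is therefore at least $133+54\cdot25-78\cdot7=937$, a contradiction.
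\end{proof}

\subsection{Bases with a neutral vector}

\begin{prop}\label{neutral}
Suppose that $\B$ is not special. Then either $\B$ is equivalent to the basis of Subsection~\ref{sporadic}, or $\B$ is a split companion of a special basis of exponent two.
\end{prop}

\begin{proof}
Let $h=h^*$ be neutral. If $v$ is basic and $[h,v]\ne0$, then $v,v^*,h$ span a copy of $\slin_2$. So the ratio of two nonzero eigenvalues of $\ad h$ is $\pm1$, $\pm2$ or $\pm\frac12$. After scaling $h$, the eigenspaces give a grading $L=\bigoplus_{i=-2}^2L_i$ with $L_2\ne0$.

The basic vectors of $L_0$ outside $\C h$ are cyclic, and each of their cycles lies in one $L_i$. Let $v,v'\in L_i$, with $i>0$, be basic and not proportional. Then $x=[v',v^*]$ is nonzero and orthogonal to $h$. So $x$ is cyclic, and $v,v'$ lie in one of its cycles.

\smallskip
\emph{Step 1. If a cyclic vector $x$ has a cycle $Y\subseteq L_2$, then $L_1=0$ and $x$ has order two.}

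Since $[Y,Y]=0$, the pairs $y(a),y(a)^*$ generate $m$ commuting copies of $\slin_2$. Their coroots $H_a$ form an orthogonal basis of $\aa$. The sum of the $H_a$ is proportional to $w_0^Y\parallel h$ and acts on $Y$ by $2$, so it equals $h$. Let $\{e_a\}$ be the dual basis. Then $e_a(x)=\lambda_Ya/2$ and $\sigma e_a=e_{\varepsilon a}$. The $y(a)$ kill $L_1+L_2$, so the weights on this space have nonnegative integer coordinates.

Suppose $L_1\ne0$. Then $L_1$ is a sum of cycles, each with weights $\{e_a\}$. For two of them, $Z$ and $Z'$, the bracket $[Z,Z'^*]$ contains a nonzero vector of weight zero. By Lemma~\ref{two}, it lies in $\ker\p$. Hence $[L^{e_a},L^{-e_b}]=0$ for $a\ne b$. Reflecting in $e_b$ gives $[L^{e_a},L^{e_b}]=0$. As $L_1+L_{-1}$ generates $L$, the algebra is a sum of $m\ge2$ commuting nonzero subalgebras. This is absurd, so $L_1=0$.

The weights on $L_2$ have the form $e_a+e_b$. If $b\ne\pm a$, such a weight is nonzero on $x$, so it belongs to a cycle. That cycle also has the weight $e_b+e_{b^2/a}$, contrary to (\ref{obtuse}). So $b=\pm a$.

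Suppose $m>2$. Write $h=h'+h''$, where $h'$ is the sum of the $H_a$ with $a=\pm1$. Then $L_2=L'\oplus L''$, where $(h',h'')$ has eigenvalues $(2,0)$ on $L'\neq0$ and $(0,2)$ on $L''\neq0$. The space $[L',L''^*]$ has eigenvalues $(2,-2)$. The product of the reflections in the $e_a$ with $a\ne\pm1$ carries it into $L_4=0$. So $L'+L'^*$ and $L''+L''^*$ commute, and together they generate $L$. This is absurd, so $m=2$.

\smallskip
\emph{Step 2. The case $L_1=0$.}

Every cyclic vector $x$ acts nontrivially on $L_2$. By Step~1 it has order two, so $x^*\parallel x$. Choose a basic $v_0\in L_2$ with $[v_0,v_0^*]=h$, and put
\[
\rho=\exp(\ad v_0)\exp(-\ad v_0^*)\exp(\ad v_0).
\]
This copy of $\slin_2$ acts on $L$ with irreducible summands of dimensions $1$ and $3$. So $\rho$ is a unitary involution.

A basic $x\in L_0$ commuting with $v_0$ is fixed by $\rho$. Any other is proportional to $[v_0^*,v]$ for a basic $v\in L_2$, and is negated by $\rho$. For a basic $v\in L_2$, put $x=[v_0^*,v]$. Then $v\parallel[v_0,x]$ and $x^*\parallel x$, so $\rho v\parallel[v_0^*,x]\parallel v^*$.

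Let $\B'$ consist of $\B\cap L_0$ and the vectors $v\pm\rho v$ with $v\in\B\cap L_2$. This basis is orthogonal, and its lines are stable under $*$. The bracket of $v\pm\rho v$ and $v'\pm\rho v'$ is a combination of $g=[v,\rho v']$ and $\rho g=\pm g$. The bracket of $x\in\B\cap L_0$ with $v\pm\rho v$ has the form $[x,v]\pm\rho[x,v]$. So every bracket of vectors of $\B'$ is a multiple of one of them. The second condition for niceness follows from (\ref{adj}). Thus $\B'$ is a special basis of exponent two, and $\B$ is its split companion at $h$.

\smallskip
\emph{Step 3. The case $L_1\ne0$.}

By Step~1 and the remark preceding it, $L_2$ is spanned by one basic vector $u$. Take a basic $v\in L_1$ and put $v'=[u,v^*]\ne0$. By (\ref{adj}), $[v',v]\parallel u$. So $x=[v',v^*]$ is cyclic, and $v,v'$ lie in a cycle $Y$ with $[Y,Y]=\C u\subseteq\ker\p$.

The weight $\delta$ of $u$ is therefore $\alpha_Y(a)+\alpha_Y(-a)$ for some $a$. It corresponds to a positive multiple of $h$, so $(\alpha_Y(b),\delta)>0$ for all $b$. By (\ref{obtuse}), this forces $b=\pm a$. Hence $m=2$.

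Put $\alpha_\pm=\alpha_Y(\pm1)$. The vector $y(-1)$ is killed by $y(1)^*$ but not by $y(1)$, and $\delta\neq0$. So $n(\alpha_-,\alpha_+)=-1$. Thus $Y+Y^*$ generates a copy of $\slin_3$, with Cartan subalgebra $\aa$ and simple coroots $H_\pm$. We have $h=H_++H_-$ and $x\parallel H_+-H_-$.

Let $\beta$ be a weight on $L_1$. The integers $\beta(H_\pm)$ have sum $1$, so $\beta(x)\ne0$ and $\beta$ belongs to a cycle. If $p\le0$ is their product, a computation in type $A_2$ gives
\[
n(\sigma\beta,\beta)=-2+\frac3{1-p}.
\]
This is a nonpositive integer by (\ref{obtuse}). So $p=-2$ and $\beta=\alpha_\pm$. The weights $\alpha_\pm$ and $\delta$ are conjugate under reflections, so they all have multiplicity one. Hence $L_1=Y$ and $L=\slin_3$.

Taking $y(1)=E_{12}$ and $y(-1)=E_{23}$, the basic lines of $L_1$ are spanned by $E_{12}\pm E_{23}$. The remaining basic lines are obtained from these and $E_{31}$ by taking brackets.
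\end{proof}

By Propositions~\ref{classical} and~\ref{exceptional}, the special bases of exponent two are those considered in Subsection~\ref{companion}. By Proposition~\ref{group}(iv), each has a single split companion up to equivalence. The two companions in $\so_{2^r}$, $r\ge4$, are inequivalent, since their neutral vectors have centralizers of different dimensions. We have proved the following.

\begin{theo}\label{main}
Every nice basis of a complex simple Lie algebra comes from a fine abelian group grading. Up to equivalence, the nice bases are as follows.
\begin{itemize}
\item[i)] For $\slin_n$, $n\ge2$: one Pauli basis for each abelian group of order $n$; the split companion of the Pauli basis of $\Z_2^r$, if $n=2^r$; and the basis of Subsection~\ref{sporadic}, if $n=3$.
\item[ii)] For $\so_n$, $n\ge7$: the standard basis and its split companion; and the Pauli basis and its split companion, if $n=2^r\ge16$.
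\item[iii)] For $\sym_{2n}$, $n\ge2$: the Pauli basis and its split companion if $n$ is a power of $2$, and none otherwise.
\item[iv)] For $\mathfrak g_2$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ and $\mathfrak e_8$: none.
\end{itemize}
\end{theo}

\begin{cor}\label{compact}
No real form of an exceptional simple Lie algebra has a nice basis. A compact simple Lie algebra has one if and only if it is isomorphic to $\so(n)$, $\mathfrak{su}(2^r)$ or $\sym(2^r)$. Such a basis is orthogonal for the Killing form. It is unique up to equivalence, except that $\so(2^r)$ has two for $r\ge4$.
\end{cor}

\begin{proof}
A nice basis of a real form is a nice basis of $L$. If the form is compact, then $\ip{v,v^*}=\kappa(v,v)\ne0$ for every basis vector, so $v^*\parallel v$. The basis is therefore special of exponent two, and orthogonal for $\kappa$.

Conversely, normalize a special basis of exponent two by $\kappa(v,v)=-1$. This determines its vectors up to sign, and they span a compact form. An equivalence between two such bases preserves the normalization, so it maps one compact form onto the other. The result now follows from Theorem~\ref{main}.
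\end{proof}

\end{document}
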